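\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{construction}[lem]{Construction}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\ca}{\mathcal}
\newcommand{\fk}{\mathfrak}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mloc}{\mathrm{M}^{\mathrm{loc}}}
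\newcommand{\bZ}{\breve{\mathbb{Z}}_p}
\newcommand{\bQ}{\breve{\mathbb{Q}}_p}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\lie}{Lie}

\title[Canonical extensions at parahoric level]{Principal bundles on toroidal compactifications of Shimura varieties at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a prime-to-$p$ Hecke-equivariant principal bundle on an integral model of a Shimura variety extends equivariantly to integral toroidal compactifications as soon as its generic fiber does. The Shimura datum, the level at $p$ and the flat affine structure group are arbitrary. For abelian-type Shimura varieties, at every prime and every parahoric level, we obtain the canonical extension of the de Rham $\G^c$-bundle, with a log connection and a smooth map to the local model.
\end{abstract}
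\maketitle
\tableofcontents

\section{Introduction}
This paper extends the standard principal bundle of an abelian-type Shimura variety, with its connection and Hodge filtration, over integral toroidal compactifications at every prime and every parahoric level. The passage across the boundary is carried out for Shimura varieties of any type.

Let $(G,X)$ be a Shimura datum, and let $G^c$ be the quotient of $G$ by its largest anti-cuspidal central torus. By work of Harris and Milne, $\sh_K$ carries a $G^c$-bundle $\ca E$ with an integrable connection and an equivariant map to the flag variety $\check X$. These structures extend canonically to a bundle $\ca E^\can$ on each toroidal compactification $\sh_K^\Sigma$ \cite{Har89,HZ94}. An integral model of $\ca E^\can$ supplies the coefficients for integral coherent and log de Rham cohomology.

At hyperspecial level, such models are due to Lan \cite{Lan12} for PEL type and to Madapusi \cite{Mad19} for Hodge type. The closest predecessor of this paper is Wu's theorem \cite{Wu26}, which extends Lovering's bundles \cite{Lov17} for abelian type at hyperspecial level. All three constructions rest on degenerating abelian schemes. At primes of bad reduction, \cite{Lan17} and \cite{Mad19} extend vector bundles attached to the universal abelian scheme. Mao and Wu \cite{MW26} extend the $p$-adic shtuka at all parahoric levels, but this is an object on a $v$-sheaf and not a torsor on the scheme. On the open part, a torsor under the adjoint parahoric group with a smooth map to the local model is constructed in \cite{KP18,KPZ} for $p>2$; some cases with $p=2$ are treated in \cite{Yan}.

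To state the main result, let $(G,X)$ be of abelian type and let $p$ be any prime. Let $\G$ be a parahoric model of $G_{\bb Q_p}$, let $\G^c$ be the corresponding parahoric model of $G^c_{\bb Q_p}$, and let $K=\G(\bb Z_p)K^p$ with $K^p$ neat. Let $\OO$ be the ring of integers of the completion of the reflex field at a place over $p$. We write $\ca S_K\subset\ca S_K^\Sigma$ for the canonical integral model over $\OO$ and its toroidal compactification \cite{Wu25,MW26}; here $\Sigma$ belongs to a cofinal collection of smooth projective cone decompositions. Let $D$ be the boundary, and let $\Mloc$ be the local model, normalized to have generic fiber $\check X$.

\begin{thmA}[See \S\ref{subsec-ab}]
There is a unique $\G^c$-bundle $\EE^\can$ on $\ca S_K^\Sigma$ which has generic fiber $\ca E^\can$ and induces the Breuil--Kisin lattice at every classical point of $\ca S_K$ (Definition \ref{def-can}). It is compatible with prime-to-$p$ Hecke operators and with refinements of $\Sigma$. Moreover:
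\begin{enumerate}
\item The map $\ca E^\can\to\check X$ extends to a $\G^c$-equivariant map $q$ in a diagram
$$\ca S_K^\Sigma\longleftarrow\EE^\can\xrightarrow{\ q\ }\Mloc.$$
The map $q$ is smooth, and so is its restriction over every boundary stratum.
\item For each representation $W$ of $\G^c$, the integrable log connection on the generic fiber of $\EE^\can\times^{\G^c}W$ extends over $\ca S^\Sigma_K$, with values in the double dual of $\Omega^1_{\ca S_K^\Sigma/\OO}(\log D)$.
\item On the formal completion along a boundary stratum, $\EE^\can$ is canonically pulled back from that stratum.
\end{enumerate}
\end{thmA}
At hyperspecial level, $\Mloc$ is a flag scheme and the log differentials are locally free, so we recover Theorems A and B of \cite{Wu26}. The boundary part of Theorem A is a special case of the following result.

\begin{thmB}[See Theorem \ref{thm-ext}]
Let $(G,X)$ be any Shimura datum and $K_p$ any level at $p$. Let $\{\ca S_K^\Sigma\}$ be a system of integral toroidal compactifications as in Definition \ref{def-tor}, and let $\HH$ be a flat affine group scheme of finite type over $\OO$. Then every prime-to-$p$ Hecke-equivariant $\HH$-torsor on $\{\ca S_K\cup\sh_K^\Sigma\}$ extends uniquely to $\{\ca S_K^\Sigma\}$. Its Hecke-compatible equivariant maps to $\HH$-stable closed subschemes $M\subset\bb P(W)$ extend as well.
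\end{thmB}
The cone decompositions in Theorem B need not be smooth. For data which are not of abelian type, we construct neither the compactifications nor the bundle on the open part. In that case Theorem B says that the boundary presents no further obstruction.

\subsubsection*{Idea of proof}
The complement of $\ca S_K\cup\sh_K^\Sigma$ has codimension two, which leads to the following question.
\begin{itemize}
\item \textbf{Q:} When is the reflexive extension of a vector bundle on $\ca S_K\cup\sh^\Sigma_K$ locally free, and when does this extension preserve exact sequences?
\end{itemize}
Hecke equivariance suffices for both. Each boundary stratum is preserved by a prime-to-$p$ Hecke correspondence which raises the toric coordinates to the $m$-th power, with $m$ as large as we like. An obstruction killed by a monomial $x^u$ is therefore killed by $x^{u/m}$ on a Kummer cover, and this forces it to vanish. The same argument, applied to a Fitting ideal, gives smoothness at the boundary. It is modeled on the familiar proof that a coherent sheaf on a regular $\bb F_p$-scheme which is isomorphic to its Frobenius pullback is locally free.

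For Theorem A we also need the bundle on the open part. We take from Lovering \cite{Lov17} its characterization by Breuil--Kisin lattices and an auxiliary Shimura datum. In the Hodge-type case we enlarge the center and construct displays as in Kisin--Pappas \cite[\S3.2]{KP18}, using Lau's theory for $p=2$ as Yang \cite{Yan} does. We deform a frame together with the $p$-divisible group, which makes the very good embeddings of \cite{KPZ} unnecessary. We then reach $\G^c$ through a chain of dilatations, using that the special fiber of $\Mloc$ is Frobenius split \cite{CL25}.

\subsubsection*{Structure of the paper}
Section \ref{sec-ext} proves Theorem B and describes the extension along the boundary. In Section \ref{sec-par}, we list the known results that we use in \S\ref{subsec-facts}, prove a descent result for lattices in \S\ref{subsec-desc}, treat Hodge type in \S\ref{subsec-hodge}, and prove Theorem A in \S\ref{subsec-ab}.

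\subsection*{Notation and conventions}
\begin{itemize}
\item We write $E$ for the fraction field of $\OO$ and $\pi$ for a uniformizer. A breve denotes the completed maximal unramified extension, with residue field $k$. The field $C$ is a completed algebraic closure of $\breve E$, and $\fk m_C\subset\OO_C$ is the maximal ideal.
\item A \emph{classical point} is an $\OO_L$-point with $L\subset C$ finite over $\breve E$. Let $R$ be a normal flat $\breve\OO$-algebra, either of finite type or complete local noetherian with residue field $k$. An element of $R[1/p]$ which is integral at all classical points lies in $R$ \cite[7.3.6]{dJ95}. We invoke this with the words ``by normality''.
\item For a monoid $P$, we write $A_P=\spec\bb Z[P]$, with monomials $x^u$.
\item Representations are finite free. Torsors under flat affine group schemes of finite type over a discrete valuation ring are identified with exact tensor functors from representations to vector bundles \cite{Bro13}.
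\end{itemize}

\section{Canonical extensions of Hecke-equivariant principal bundles}\label{sec-ext}
\subsection{Toroidal compactifications}
In this section $(G,X)$ and $K_p$ are arbitrary, and $K=K_pK^p$ with $K^p$ neat. We use the following facts from \cite{Pin89}; see also \cite[\S2.1]{Wu26}.
\begin{enumerate}
\item A cusp label representative $\Phi=(Q_\Phi,X_\Phi^+,g_\Phi)$ determines a mixed Shimura datum $(P_\Phi,D_\Phi)$, with $P_\Phi$ normal in the parabolic $Q_\Phi$. It also determines a vector group $U_\Phi\subset P_\Phi$, whose Lie algebra is the lowest step of the weight filtration on $\lie G$.
\item The strata of $\sh_K^\Sigma$ are indexed by classes $[(\Phi,\sigma)]$, with $\sigma$ a cone in $U_\Phi(\bb R)(-1)$. Along such a stratum, $\sh_K^\Sigma$ is modeled on a twisted torus embedding for $\sigma$ and a lattice in $U_\Phi(\bb Q)(-1)$. We denote by $P=P_\sigma$ the monoid of integral linear forms on the span of $\sigma$ which are nonnegative on $\sigma$.
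\item A Hecke map extends over any open union of strata whose cones it carries into cones.
\end{enumerate}

\begin{definition}\label{def-tor}
Let $\{\ca S_K\}_{K^p}$ be normal flat $\OO$-models of $\{\sh_K\}$ with finite \'etale Hecke maps $[h]:\ca S_{K'}\to\ca S_K$, for $h\in G(\bb A_f^p)$ and $h^{-1}K'h\subset K$. A \emph{system of toroidal compactifications} consists of proper normal flat $\OO$-schemes $\ca S_K^\Sigma\supset\ca S_K$ with generic fiber $\sh_K^\Sigma$, for a cofinal collection of admissible $\Sigma$ at each level, such that:
\begin{itemize}
\item[(T1)] The strata of $\sh^\Sigma_K$ extend to a stratification by $\OO$-flat subschemes, with interior $\ca S_K$. \'Etale locally along the stratum of $[(\Phi,\sigma)]$, the stratified scheme $\ca S^\Sigma_K$ is isomorphic to $Z\times A_{P_\sigma}$, with $Z$ normal and flat over $\OO$.
\item[(T2)] Given $[h]$ and $\Sigma$, the map $[h]$ extends to a log \'etale map $\ca S_{K'}^{\Sigma'}\to\ca S_K^\Sigma$ for all sufficiently fine $\Sigma'$ in the collection. The log structures are those defined by the boundary.
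\end{itemize}
\end{definition}

Fix such a system. Write $\X=\ca S_K^\Sigma$ and $j:\X^\circ=\ca S_K\cup\sh_K^\Sigma\hookrightarrow\X$. A torsor or vector bundle on the $\X$, or on the $\X^\circ$, is \emph{Hecke-equivariant} if it is given for all $(K^p,\Sigma)$ together with transitive pullback isomorphisms along the maps in (T2). On the generic fibers, $\ca E^\can$ is Hecke-equivariant \cite[\S4]{Har89}, \cite[\S2.3]{Wu26}.

The normalization of $\X$ in a finite \'etale cover of $\ca S_K$ is Kummer \'etale over $\X$. For smooth cones this is the relative Abhyankar lemma \cite[XIII, 5.5]{SGA1} over $Z$, whose generic points have characteristic zero. The general case follows because Kummer \'etale covers are invariant under log blow-ups \cite[Thm.~6.10]{Ill02}.

\begin{lem}\label{lem-smooth}
Let $f:Y\to Y'$ be a map of flat $\OO$-schemes of finite type whose generic fibers have pure dimensions $d+n$ and $d$. If $Y'$ is normal and $\Omega^1_{Y/Y'}$ is generated by $n$ elements at $y$, then $f$ is smooth at $y$.
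\end{lem}
\begin{proof}
Near $y$ there is an unramified map $Y\to Y'\times\bb A^n$. By dimension, each component of $Y$ dominates a component of the normal target. So this map is \'etale \cite[18.10.2]{EGA4}.
\end{proof}

\subsection{Contracting Hecke correspondences}
Fix a boundary stratum $\ZZ\subset\X$, with label $[(\Phi,\sigma)]$ and monoid $P$.

\begin{prop}\label{prop-contract}
For arbitrarily large integers $m$, there are Kummer \'etale maps $a,b:\ca U\to\X$ with the following properties.
\begin{enumerate}
\item The reduced preimages of $\ZZ$ under $a$ and $b$ are the same subscheme $\ZZ'$, and both maps $\ZZ'\to\ZZ$ are \'etale and surjective.
\item Along $\ZZ'$, the function $b^*x^u$ is a unit times $(a^*x^u)^m$, for all $u\in P$.
\item Every Hecke-equivariant torsor or vector bundle $\ca F$, on the $\X$ or on the $\X^\circ$, has a functorial isomorphism $a^*\ca F\cong b^*\ca F$.
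\end{enumerate}
\end{prop}
\begin{proof}
A multiple of a rational splitting of the weight filtration gives a cocharacter $\nu:\bb G_m\to Q_\Phi$ over $\bb Q$ which acts on $U_\Phi$ with a single weight $c>0$. For an integer $N>1$, set
$$\gamma=\nu(N)^{-1},\qquad m=N^c,\qquad h=g_\Phi^{-1}\gamma g_\Phi.$$
We take $N$ so close to $1$ in $\bb Z_p$ that $h_p\in K_p$. Then $h$ acts as a prime-to-$p$ Hecke operator. Put $K'=K\cap hKh^{-1}$, and let $a=[1]$ and $b=[h]$ be the two maps $\ca S_{K'}\to\ca S_K$.

The element $\gamma\in Q_\Phi(\bb Q)$ lies in the identity component of $G(\bb R)$. For $z\in X_\Phi^+$ and $y\in P_\Phi(\bb A_f)$, we have
$$b[z,yg_\Phi]=[z,y\gamma g_\Phi]=[\gamma^{-1}z,\ \gamma^{-1}y\gamma\, g_\Phi].$$
So on the charts at $\Phi$, the map $a$ is induced by the identity of $(P_\Phi,D_\Phi)$, and $b$ by the automorphism $\mathrm{int}(\gamma^{-1})$. This automorphism is multiplication by $m$ on $U_\Phi$, so it preserves $\sigma$ and each of its faces.

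Let $\X_a$ and $\X_b$ be the normalizations of $\X$ in $\ca S_{K'}$ along $a$ and $b$. They are finite Kummer \'etale over $\X$, and so they satisfy (T1). Both have a stratum labeled $[(\Phi,\sigma)]$ at level $K'$. Let $\ca U_a\subset\X_a$ and $\ca U_b\subset\X_b$ be the open unions of the strata attached to the faces of $\sigma$. By the last paragraph, $\ca U_a$ and $\ca U_b$ have the same generic fiber. We claim that $\ca U_a=\ca U_b$.

By (T2), some $\ca S_{K'}^{\Sigma'}$ has proper birational log \'etale maps $f_a,f_b$ to $\X_a,\X_b$. The preimages of $\ca U_a$ and $\ca U_b$ are unions of strata with the same generic fiber, so they are one open subscheme $\ca U'$. By the chart criterion for log \'etale maps, $\ca U'\times_{\ca U_a}\ca U'$ is \'etale locally a product of a flat $\OO$-scheme with the spectrum of a monoid algebra over $\bb Z$. It is therefore flat over $\OO$. Its two maps to $\ca U_b$ agree on the generic fiber, hence everywhere. Thus $f_b$ is constant on the fibers of $f_a$. Since $f_{a,*}\OO_{\ca U'}=\OO_{\ca U_a}$, it factors through $\ca U_a$. By symmetry the claim follows.

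Set $\ca U=\ca U_a=\ca U_b$, and let $\ZZ'$ be its closed stratum. Both maps $\ZZ'\to\ZZ$ are finite \'etale. Their surjectivity, and the relation $b^*=m\,a^*$ between the maps of monoids, can be read off from the charts on the generic fiber. This gives (1) and (2). The isomorphism in (3) is given after pullback to $\ca U'$, and it descends by the projection formula.
\end{proof}

\begin{construction}\label{const-local}
Let $R$ be the strict henselization of $\X$ at a geometric point $z$ of $\ZZ$, with a chart $P\to R$. Let $U\subset\spec R$ be the preimage of $\X^\circ$, so that $\Gamma(U,\OO)=R$. The ideal $\fk p$ of $\ZZ$ is generated by the $x^v$ with $v\in P\smallsetminus\{0\}$, and $R/\fk p$ is flat over $\OO$.

Given $u\in P$, apply Proposition \ref{prop-contract} with $m>\langle u,\rho\rangle$ for all primitive generators $\rho$ of the rays of $\sigma$. Choose $z'\in\ZZ'$ with $b(z')=z$, and let $R'$ be the strict henselization of $\ca U$ at $z'$. Through $b$, we have
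$$R'=R\otimes_{\bb Z[P]}\bb Z[P']=\bigoplus_{\chi\in P'^{\gp}/P^{\gp}}R'_\chi$$
for a Kummer extension $P\subset P'$. The function $a^*x^u$ is a unit times $x^w$, where $w=u/m\in P'$.

Suppose that $w=w_1+w_2$ in $P'$. Then $0\le\langle w_1,\rho\rangle<1$ for all $\rho$. If $v\in P^\gp$ and $w_1+v\in P'$, the integers $\langle v,\rho\rangle$ exceed $-1$, so $v\in P$. Hence
\begin{equation}\label{eq-small}
P'\cap(w_1+P^\gp)=w_1+P\qquad\text{and}\qquad R'_{[w_1]}=x^{w_1}R\cong R.
\end{equation}
This applies in particular to $w_1=w$.
\end{construction}

Since $a(z')$ need not be $z$, we shall always choose $u$ uniformly along $\ZZ$. For this we cover $\ZZ$ by finitely many affine \'etale charts. In each of them, the interior is the affine open subscheme where $x^{u_0}$ is invertible, for $u_0$ an interior point of $P$.

\subsection{Extension of vector bundles}
\begin{prop}\label{prop-vb}
The functor $j_*$ is an exact tensor functor from Hecke-equivariant vector bundles on the $\X^\circ$ to Hecke-equivariant vector bundles on the $\X$.
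\end{prop}
\begin{proof}
The sheaf $j_*\ca V$ is coherent, as $\X$ is normal and $\X\smallsetminus\X^\circ$ has codimension at least two.

\emph{Local freeness.} On the interior of a chart, $\mathrm{id}_{\ca V}$ is a finite sum of products of sections of $\ca V$ and $\ca V^\vee$. Clearing denominators, we find $u\in P$ such that on every chart $x^u\,\mathrm{id}_{\ca V}$ is a sum of products of sections of $j_*\ca V$ and $j_*\ca V^\vee$. Apply Construction \ref{const-local} to $u$. Pulling the relation back along $a$ and using $a^*\ca V\cong b^*\ca V$, we get
$$x^w\,\mathrm{id}=\sum_i s_i\otimes t_i,\qquad s_i\in\Gamma(U,\ca V\otimes_RR'),\quad t_i\in\Gamma(U,\ca V^\vee\otimes_RR').$$
Taking the component of degree $[w]$, we may assume that $s_i$ has degree $\chi_i$ and $t_i$ has degree $[w]-\chi_i$. There are two kinds of terms.

Suppose first that $w=w_1+w_2$ in $P'$ with $[w_1]=\chi_i$. By \eqref{eq-small}, $x^{-w}s_i\otimes t_i$ is the product of a section of $\ca V|_U$ and a section of $\ca V^\vee|_U$.

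Suppose that there is no such decomposition. Then $R'_{\chi_i}R'_{[w]-\chi_i}$ is spanned by monomials whose exponents lie in $w+P$ and differ from $w$. So $x^{-w}s_i\otimes t_i$ is a section of $\fk p\cdot\mathcal{E}nd(\ca V|_U)$.

Let $e$ be the sum of the $x^{-w}s_i\otimes t_i$ of the second kind. The element $\det(1-e)\in\Gamma(U,\OO)=R$ maps to $1$ in $(R/\fk p)[1/p]$, hence in $R/\fk p$. So it is a unit, and $1-e$ is an automorphism of $\ca V|_U$. As $1-e$ is the sum of the terms of the first kind, it factors through a finite free $\OO_U$-module. Thus $\Gamma(U,\ca V)$ is a direct summand of a finite free $R$-module, and $j_*\ca V$ is free at $z$.

\emph{Exactness.} Let $\ca V\to\ca W$ be a Hecke-equivariant surjection. Choose $u$ such that $x^u$ kills the cokernel of $j_*\ca V\to j_*\ca W$ on every chart. Since $j_*\ca W$ is locally free and $R'$ is normal, $\Gamma(U,\ca W\otimes_RR')$ is generated by pullbacks along $a$ of sections of $j_*\ca W$. So for $t\in\Gamma(U,\ca W)$, the section $x^wt$ lifts to $\Gamma(U,\ca V\otimes_RR')$. By \eqref{eq-small}, the component of degree $[w]$ of a lift is $x^ws$ with $s\in\Gamma(U,\ca V)$. Then $s$ lifts $t$.

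Finally, isomorphisms of vector bundles extend uniquely from $\X^\circ$ to $\X$. This gives the compatibility with tensor products and with Hecke maps.
\end{proof}

\subsection{Extension of torsors and equivariant maps}
\begin{thm}\label{thm-ext}
Let $\HH$ be a flat affine group scheme of finite type over $\OO$, and let $\EE^\circ$ be a Hecke-equivariant $\HH$-torsor on the $\X^\circ$.
\begin{enumerate}
\item $\EE^\circ$ extends to an $\HH$-torsor $\EE^\can$ on $\X$. The extension is unique up to unique isomorphism, and it is Hecke-equivariant.
\item Let $W$ be a representation of $\HH$ and $M\subset\bb P(W)$ an $\HH$-stable closed subscheme. Every $\HH$-equivariant map $q:\EE^\circ\to M$ compatible with the Hecke maps extends uniquely to $\EE^\can$.
\item Assume further that $\HH$ is smooth, that $M$ is normal, integral and $\OO$-flat, and that $q$ is smooth over $\ca S_K$. Then $q:\EE^\can\to M$ is log smooth, and its restriction over each stratum is smooth. If $\Sigma$ is smooth, then $q$ is smooth.
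\end{enumerate}
\end{thm}
\begin{proof}
For (1), compose the tensor functor of $\EE^\circ$ with $j_*$ and use Proposition \ref{prop-vb}. Uniqueness holds because Isom-schemes of torsors are affine over the normal scheme $\X$.

In (2), the map $q$ gives a Hecke-equivariant surjection from $\EE^\circ\times^\HH W$ to a line bundle. By Proposition \ref{prop-vb}, this extends to a surjection to a line bundle on $\X$, that is, to an equivariant map $\EE^\can\to\bb P(W)$. It lands in $M$ since $\EE^\can$ is $\OO$-flat.

For (3), let $n$ be the relative dimension of $q$ over $\ca S_K$. The sheaf $\Omega^{\log}_{\EE^\can/M}$ descends to a coherent sheaf $\ca N$ on $\X$, locally free of rank $n$ on $\ca S_K$. Choose $u$ such that $x^u$ lies in $J=\mathrm{Fitt}_n(\ca N)$ on every chart along $\ZZ$, and apply Construction \ref{const-local}. As $a$ and $b$ are log \'etale and $a^*\EE^\can\cong b^*\EE^\can$ over $M$, we have $a^*\ca N\cong b^*\ca N$. Therefore $x^w\in JR'$. Taking components of degree $[w]$ gives $x^w\in x^wJR$, so $JR=R$.

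Thus $\Omega^{\log}_{\EE^\can/M}$ is generated by $n$ elements at each point $e$ over $\ZZ$. In the exact sequence
$$P^\gp\otimes k(e)\xrightarrow{d\log}\Omega^{\log}_{\EE^\can/M}\otimes k(e)\longrightarrow\Omega^1_{\EE^\can/M\times A_P}\otimes k(e)\longrightarrow0,$$
the first map is injective, since the residue is a left inverse. So the last term has dimension at most $n-\operatorname{rank}P^\gp$. By Lemma \ref{lem-smooth}, the \'etale locally defined map $\EE^\can\to M\times A_P$ is smooth at $e$. All three assertions follow.
\end{proof}

\subsection{Principal bundles at the boundary}
Suppose now that the generic fiber of $\EE^\can$ is $\ca E^\can$, with its Hecke action. Fix an embedding $E\hookrightarrow\bb C$ over the reflex field. Let $\ZZ_n$ be the $n$-th infinitesimal neighborhood of $\ZZ$.

A twisted affine torus embedding retracts canonically onto its closed stratum, which gives a retraction $r:\ZZ_{n,\bb C}\to\ZZ_{\bb C}$. Harris defines $\ca E^\can$ along $\ZZ$ as a pullback from the base of the torus torsor \cite[\S4]{Har89}. This gives an isomorphism
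$$\theta:\ca E^\can|_{\ZZ_{n,\bb C}}\cong r^*(\ca E^\can|_{\ZZ_{\bb C}})$$
which is the identity on $\ZZ_{\bb C}$. Both $r$ and $\theta$ are defined by the action of $U_\Phi(\bb C)$, so they commute with Hecke maps. The next result may be compared with \cite[Prop.~3.6]{Wu26}, which treats Hodge type at hyperspecial level.

\begin{prop}\label{prop-boundary}
The retraction $r$ and the isomorphism $\theta$ are defined over $\OO$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop-contract} with $m>n$, and set $\ZZ'_n=a^{-1}(\ZZ_n)$. \'Etale locally, $\OO_{\ZZ_n}$ is a direct summand of $\OO_{\ZZ_n'}$. So it suffices to show that $ra$ and $a^*\theta$ are defined over $\OO$. Let $r'$ and $\theta'$ be the analogues of $r$ and $\theta$ on $\ZZ'_{n,\bb C}$.

By Proposition \ref{prop-contract}(2), $b$ maps $\ZZ'_n$ into the reduced scheme $\ZZ$. Hence $br'=rb=b$. As $b:\ZZ'\to\ZZ$ is \'etale, there is exactly one retraction $r'$ with this property, and it exists over $\OO$. So $ra=ar'$ is defined over $\OO$. Likewise $b^*\theta$ is the identity. Since the Hecke isomorphisms are integral, $\theta'$ and $a^*\theta$ are defined over $\OO$.
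\end{proof}

\section{Canonical extensions at parahoric level}\label{sec-par}
\subsection{Integral models and local models}\label{subsec-facts}
We return to the setting of Theorem A. A facet in the building of the adjoint group fixes a parahoric model of each group below. We use the following results.
\begin{itemize}
\item[(F1)] Canonical integral models $\ca S_K$ in the sense of Pappas--Rapoport \cite{PR24} exist, and they are unique and functorial. They carry a $\G^c$-shtuka extending the one attached to the $\G^c(\bb Z_p)$-local system on $\sh_K$. They have a system of toroidal compactifications; see \cite[Thm.~4.39]{Wu25} and \cite[Thm.~D]{MW26}. Here (T1) is the description of the boundary charts given there. On these charts, Hecke maps come from finite \'etale equivariant maps of torus torsors, which gives (T2).

\item[(F2)] Let $(G_1,X_1)$ have a Hodge embedding into $\mathrm{GSp}(V)$, and let $\Lambda\subset V_{\bb Q_p}$ be a self-dual lattice. Suppose that the stabilizer of $\Lambda\otimes\bZ$ in $G_1(\bQ)$ is the fixer of a point of the extended building over our facet. Then the canonical model is finite \'etale over the normalization of the closure, in the Siegel model for $\Lambda$, of the Shimura variety at stabilizer level \cite[\S4.5]{PR24}, \cite[\S4]{DHKZ}.

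\item[(F3)] If a morphism of abelian-type data is an isomorphism on adjoint groups, the model of the source is finite \'etale over the normalized base change of the model of the target. Indeed, the geometric components of both are constructed as finite \'etale quotients of those of a Hodge-type model \cite[\S4]{Wu25}, \cite[\S6]{MW26}.

\item[(F4)] There is a Hodge-type datum $(G_1,X_1)$ with a central isogeny $G_1^{\mathrm{der}}\to G^{\mathrm{der}}$ identifying the adjoint data, such that our place splits completely in the compositum $F'$ of the two reflex fields. (Use \cite[2.3.10]{Del79} with an imaginary quadratic field split at $p$; cf.\ \cite[Lem.~4.6.22]{KP18}.) Put $T'=\mathrm{Res}_{F'/\bb Q}\bb G_m$ and $B=G_1\times_{G_1^{\mathrm{ab}}}T'$, the fiber product along the reflex norm. By \cite[\S4.6]{Lov17}, $B$ underlies a Shimura datum with reflex field $F'$ which maps to those of $G_1$, $T'$ and $G$. The map $B^c\to G_1\times T'^c$ is a closed immersion. The model for $T'$ is finite \'etale over $\OO$, and its local system is crystalline \cite{Dan22}.

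\item[(F5)] $\Mloc$ is a normal flat projective $\OO$-scheme with an action of the parahoric group. It is functorial, and up to base change it depends only on the adjoint datum. Its $k$-points embed equivariantly in $G(\bQ)/\G(\bZ)$ \cite{AGLR,GL24}. Its special fiber is reduced and Frobenius split \cite[Cor.~1.6]{CL25}. By \cite[Thm.~1.6]{Sum75}, it embeds $\G^c$-equivariantly in some $\bb P(W)$.
\end{itemize}

Write $\ca S(B)$ for a model attached to $B$. By (F3), $\ca S(B)\to\ca S_K$ is finite \'etale. Translation by $g\in G(\bb A_f)$ identifies $\ca S_{gKg^{-1}}$ with $\ca S_K$. So, varying the facet, we get an \'etale covering of $\ca S_K$ by schemes of the form $\ca S(B)$. In particular, the local system is crystalline at all classical points.

\begin{itemize}
\item[(F6)] Let $R_\infty$ be an integral perfectoid ring over $\ca S_K$; perfect rings are allowed. By \cite{Gut}, the shtuka comes functorially from a $\G^c$-torsor $\ca P$ over $A_{\inf}(R_\infty)$. Put $\ca D_{R_\infty}=\varphi^*\ca P\otimes_{A_{\inf}}R_\infty$. On perfectoid spaces over the generic fiber, $\ca D$ is the pullback of $\ca E$, by \cite[\S2.6]{PR24} and the functorial de Rham comparison \cite[Thm.~5.3.1]{DLLZ}.

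At a classical point $s\in\ca S_K(\OO_L)$, the torsor $\ca P$ over $A_{\inf}(\OO_C)$ is the base change of the tensor functor of Breuil--Kisin modules \cite[Prop.~4.34]{BMS}. By faithful flatness, that functor is a torsor $\fk P_s$ over $\fk S=W(k)[[u]]$. So $\ca D_{\OO_C}$ descends to the \emph{Breuil--Kisin lattice} $\ca D_s=\varphi^*\fk P_s\otimes_{\fk S}\OO_L$, which is a model of $\ca E_s$.
\end{itemize}

\subsection{Integral canonical models of principal bundles}\label{subsec-desc}
Let $S$ be \'etale over $\ca S_K$, and let $\G^c\to\HH$ be a homomorphism to a smooth affine $\bb Z_p$-group with generic fiber $H$. The following definition follows \cite[\S4.4]{Lov17}.

\begin{definition}\label{def-can}
A \emph{canonical $\HH$-model} is an $\HH$-torsor on $S$ with generic fiber $\ca E\times^{G^c}H$ which induces the model $\ca D_s\times^{\G^c}\HH$ at every classical point $s$.
\end{definition}
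By normality, a canonical model is unique up to unique isomorphism. So its existence is an \'etale local question, and it is Hecke-equivariant. It is preserved by pushout. By formal gluing, we may construct it over $\breve\OO$, and we work over $\breve\OO$ from now on.

\begin{lem}\label{lem-closed}
Suppose that $H$ is reductive and that $\HH\to\HH'$ is a closed immersion. If a canonical $\HH'$-model exists, so does a canonical $\HH$-model.
\end{lem}
\begin{proof}
Pushing out, we may assume that $\HH'=\GL_N$ and that its model is trivial on $S=\spec R$. The group $\HH$ is the stabilizer of a family of tensors \cite[Prop.~1.3.2]{Kis10}, so $Y=\GL_N/\HH$ is open in an affine scheme $\overline Y$ of finite type. The generic fiber gives a point of $Y(R[1/p])$ which is integral at all classical points. By normality it lies in $\overline Y(R)$. It lies in $Y(R)$ because every $k$-point of $S$ lifts to a classical point.
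\end{proof}

To go beyond closed immersions, we have to descend functions modulo $p$.

\begin{lem}\label{lem-func}
Let $R$ be a flat $\breve\OO$-algebra of finite type with smooth generic fiber, such that $\bar R=R/\pi$ is Frobenius split. Let $Y$ be the generic fiber of its $p$-adic completion.
\begin{enumerate}
\item We have $H^0(Y_{C,\mathrm{\acute et}},\OO^+/\fk m_C)=\bar R_\perf$.
\item Let $f\in H^0(Y_{C,\mathrm{\acute et}},\OO^+/p)$. If $f(s)\in\OO_L/p$ at every classical point $s:R\to\OO_L$, then $f\in R/p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ring $\bar R_\perf$ injects because specialization is surjective. Represent a section by $f_U\in\OO^+(U)$ on an affinoid \'etale cover $U$. By flattening \cite[Thm.~5.2]{BL93}, there are an admissible blow-up $\fk Y'$ of $\spf(R\widehat\otimes\OO_C)$ and a faithfully flat model $\fk U\to\fk Y'$ of $U$ on which $f_U$ is regular. The two pullbacks of $f_U$ to the special fiber of $\fk U\times_{\fk Y'}\fk U$ differ by a nilpotent. So some $f_U^{p^n}$ descends to $\fk Y'_k$. As $\bar R$ is reduced, $R\widehat\otimes\OO_C$ is integrally closed in its generic fiber, and the proper surjection $\fk Y'_k\to\spec\bar R$ has connected fibers. Hence a further $p$-power lies in $\bar R$.

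(2) By d\'evissage, we may replace $\OO^+/p$ by $\OO^+/\pi$. By (1), there is a least $n$ such that $f^{p^n}\equiv r$ modulo $\fk m_C$ for some $r\in R$. By quasi-compactness, the congruence holds modulo some $\varpi\in\fk m_C$ dividing $\pi$.

Suppose that $n>0$. Choose $L$ with a uniformizer $\pi_L$ such that $\pi_L^2$ divides $\varpi$. Every tangent vector $\bar R\to k[\epsilon]=\OO_L/\pi_L^2$ at a smooth point lifts to $s:R\to\OO_L$. Then $r(s)\equiv f(s)^{p^n}$ is a $p$-th power in $k[\epsilon]$. So $dr=0$ on the smooth locus of $\spec\bar R$, and $r$ is a $p$-th power in the total ring of fractions of $\bar R$. Applying a Frobenius splitting, we see that it is a $p$-th power in $\bar R$. This contradicts the minimality of $n$.

Thus $n=0$, and after subtracting $r$ we have $f\equiv0$ modulo $\fk m_C$. If $f\neq0$, a representative $f_U$ has supremum norm $|c|$, with $c\in C$ and $|\pi|<|c|<1$. By (1), $f/c$ reduces to a nonzero element of $\bar R_\perf$. This element is nonzero at some smooth $k$-point, which lifts to $s:R\to\breve\OO$. Then $|f(s)|=|c|$, which is impossible for an element of $\breve\OO/\pi$.
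\end{proof}

\begin{prop}\label{prop-desc}
Suppose that the special fiber of $S$ is locally Frobenius split, and that $\G^c\to\HH$ is a closed immersion on generic fibers. If a canonical $\HH$-model exists, so does a canonical $\G^c$-model.
\end{prop}
\begin{proof}
Let $I\subset\HH_{\bb F_p}$ be the image of $\G^c_{\bb F_p}$, and let $\HH'$ be the dilatation of $\HH$ along $I$. It is smooth and affine. Its points in a flat ring are the points of $\HH$ which reduce into $I$ modulo $p$, so it receives a map from $\G^c$. If $f$ is a function on $\G^c$ and $p^nf$ comes from $\HH$, with $n\geq1$, then $p^{n-1}f$ comes from $\HH'$. So finitely many dilatations lead to a closed immersion, as in \cite{WW80}. By Lemma \ref{lem-closed}, it suffices to construct a canonical $\HH'$-model.

We may assume that $S=\spec R$ is as in Lemma \ref{lem-func} and that the $\HH$-model has a section $\tau$. Let $\mathrm{Spa}(R_\infty[1/p],R_\infty)$ be an affinoid perfectoid space over $Y$. Then $\tau$ gives an $R_\infty[1/p]$-point of the affine scheme $\ca D_{R_\infty}\times^{\G^c}\HH$. The locus where this point is integral is a rational subset. These loci descend to a quasi-compact open subset of $Y$. It contains all classical points, so it is $Y$. Hence $\tau$ trivializes every $\ca D_{R_\infty}\times^{\G^c}\HH$.

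Set $Q=\HH_{\bb F_p}/I$. Through $\tau$, the reduction of $\ca D_{R_\infty}$ modulo $p$ defines a point $\eta(R_\infty)\in Q(R_\infty/p)$, functorially in $R_\infty$.

We first localize on $Q$. For $R_\infty$ over $\OO_C$, the ring $R_\infty/\fk m_C$ is perfect, so it is an $\bar R_\perf$-algebra. Thus $\tau$ gives a point of the affine scheme $\ca D_{\bar R_\perf}\times^{\G^c}\HH$ with values in $H^0(Y_C,\OO^+/\fk m_C)=\bar R_\perf$. (The pro-\'etale and \'etale sections of $\OO^+/\fk m_C$ agree, and likewise for $\OO^+/p$.) So modulo $\fk m_C$, all the $\eta(R_\infty)$ come from one map $\spec\bar R_\perf\to Q$. After shrinking $S$, this map lands in an affine open $Q'\subset Q$. Then so do the $\eta(R_\infty)$, because $\fk m_C$ generates a nil ideal of $R_\infty/p$.

Now $\eta$ is a point of $Q'$ with values in $H^0(Y_C,\OO^+/p)$. At a classical point $s$ it lies in $Q'(\OO_L/p)$, since $\ca D_s$ is defined over $\OO_L$. By Lemma \ref{lem-func}(2), $\eta\in Q'(R/p)$. As $I$ and $\HH$ are smooth, $\eta$ lifts \'etale locally to $h\in\HH(R)$. At every classical point, $\tau h$ is a section of $\ca D_s\times^{\G^c}\HH'$. So the trivial $\HH'$-torsor on $\tau h$ is a canonical model.
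\end{proof}

\subsection{The Hodge-type case}\label{subsec-hodge}
Let $(G_1,X_1)$ have a Hodge embedding into $\mathrm{GSp}(V)$. In this subsection, $\OO$ and $\Mloc$ refer to this datum, and $\ca S$ is its canonical model.

\subsubsection{Enlarging the center}
Let $\fk A_0\subset\mathrm{End}(V_{\bb Q_p})$ be the semisimple algebra spanned by $G_1(\bb Q_p)$. Let $Z$ be the torus of units of its center, and put $H=G_{1,\bb Q_p}\cdot Z$. Then $H$ contains the scalars and $H/Z=G_{1,\bb Q_p}^{\mathrm{ad}}$. Let $\mathbf x$ be a point of the extended building of $H_{\bQ}$ over the barycenter of our facet. Let $\HH$ be the smooth affine $\bb Z_p$-model of $H$ such that $\HH(\bZ)$ is the fixer of $\mathbf x$.

\begin{lem}\label{lem-emb}
After replacing the Hodge embedding by one on a multiple of $V$, there is a self-dual lattice $\Lambda\subset V_{\bb Q_p}$ with a closed immersion $\HH\to\GL(\Lambda)$.
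\end{lem}
\begin{proof}
The $\bZ$-span of $\HH(\bZ)$ is Frobenius stable, so it descends to an order $\fk A\subset\fk A_0$. We first show that $\HH\to\fk A^\times$ is a closed immersion. We work over $\bZ$.

Let $T$ be the centralizer of a maximal split torus whose apartment contains $\mathbf x$. The torus $T$ is an extension of the induced torus $T/Z$ by the induced torus $Z$. Extensions of permutation lattices split, so $T$ is induced. Let $\ca T$ and $\ca U_a$ be the torus and root subgroups in the big cell of $\HH$.

Let $\widetilde F$ be a Galois splitting field of $T$, with valuation $v$, and fix a Chevalley--Steinberg system \cite[4.1.3]{BT84}. All constituents of $V_{\widetilde F}$ are minuscule \cite[1.3]{Del79}. So there is a basis of weight vectors $f_i$, of weights $\lambda_i$, in which $x_\alpha(t)=1+tX_\alpha$ with $X_\alpha$ a nonzero matrix with entries $0,\pm1$.

We now shift $\mathbf x$. Consider an absolutely simple factor of type $A_{2n}$ with non-reduced relative root system. Write its roots as $e_i-e_j$ with $|i|,|j|\le n$, where the relative Weyl group fixes $e_0$. In the quadratic extension defining this factor, let $\lambda$ be an element of trace one with largest valuation, and put $\delta=-v(\lambda)/2\geq0$. Let $\mathbf y\in X_*(T)_{\bb R}$ be obtained from $\mathbf x$ by lowering each $e_i-e_0$, $i\ne0$, by $\delta$, on every such factor.

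Let $\fk B$ be the order of endomorphisms of $V_{\widetilde F}$ which do not decrease $\min_i(v(c_i)+\lambda_i(\mathbf y))$ on vectors $\sum c_if_i$. It consists of the matrices whose entries of weight $\beta$ have valuation at least $-\beta(\mathbf y)$. We claim that $\ca T$ and the $\ca U_a$ map to the affine $\bZ$-space $\fk B$ by closed immersions. For $\ca T$, this holds because $T$ is induced and its action is faithful and diagonal. For $\ca U_a$, we use the descriptions in \cite[4.1--4.3]{BT84}.
\begin{itemize}
\item If $a$ is not multipliable, then $x_a(t)$ is the product of the Galois conjugates of $x_\alpha(t)$, and $\ca U_a$ is the affine space on the lattice $v(t)\geq-a(\mathbf x)$. A matrix entry of weight $\alpha$ equals $\pm t$, and $\alpha(\mathbf y)=a(\mathbf x)$. This entry is a saturated inclusion of lattices.
\item If $a$ is multipliable, its root group consists of elements $x_a(t,t')$ with $t'+\bar t'=t\bar t$. The scheme $\ca U_a$ is the affine space with coordinates $t$ and $t'-\lambda t\bar t$, the latter of trace zero, subject to
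$$v(t)\geq-a(\mathbf x)+\delta,\qquad v(t'-\lambda t\bar t)\geq-2a(\mathbf x).$$
The nonzero entries of weights $\alpha$ and $\bar\alpha$ are $\pm t$ and $\pm\bar t$, and those of weight $\alpha+\bar\alpha$ are $\pm t'$ or $\pm\bar t'$. We have $\{\alpha(\mathbf y),\bar\alpha(\mathbf y)\}=\{a(\mathbf x)\pm\delta\}$. So $\ca U_a$ maps to $\fk B$, and two of the entries already give a closed immersion.
\end{itemize}

The group $\HH(\bZ)$ is generated by the $\ca U_a(\bZ)$ and the fixer of $\mathbf x$ in the normalizer of $T$. That fixer also fixes $\mathbf y$. So $\fk A\subset\fk B$, and $\ca T$ and the $\ca U_a$ are closed in $\fk A^\times$. By \cite[2.2.3, 2.2.5]{BT84}, the closure $\overline\HH$ of $H$ in $\fk A^\times$ is smooth, with the same identity component as $\HH$. The bounded group $\overline\HH(\bZ)$ normalizes the parahoric subgroup, so it fixes the barycenter of the facet. Hence $\overline\HH(\bZ)=\HH(\bZ)$ and $\overline\HH=\HH$.

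The left module $\fk A_0$ is a direct summand of $V_{\bb Q_p}^{\dim V}$. Let $\Lambda_0$ be the sum of $\fk A$ and an $\HH$-stable lattice in a complement. Then $\HH$ is closed in $\GL(\Lambda_0)$. If $*$ is the adjoint involution, $h\mapsto(h^*)^{-1}$ is an automorphism of $H$ which is trivial on $H/Z$, so it preserves $\HH$. Thus $\Lambda_0^\vee$ is also $\HH$-stable. By Zarhin's trick, we can take $\Lambda=\Lambda_0^4\oplus(\Lambda_0^\vee)^4$.
\end{proof}

Now (F2) applies. From here on $\Lambda$ denotes the contragredient lattice, which corresponds to $H^1$ of the abelian scheme on $\ca S$. The frame bundle of $H^1_{\mathrm{dR}}$ is a canonical $\GL(\Lambda)$-model \cite[Thm.~2.12]{KM16}. By Lemma \ref{lem-closed}, it contains a canonical $\HH$-model $\EE_\HH$.

By (F5), the map from $\Mloc$ to the Grassmannian of $\Lambda$ has finite fibers. So $\Mloc$ is the normalization of the closure of $\check X$. As $\EE_\HH$ is normal, the Hodge filtration defines an $\HH$-equivariant map $q_\HH:\EE_\HH\to\Mloc$.

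\subsubsection{Framed deformations}
Let $A'$ be a complete local noetherian ring with residue field $k$. Its Zink ring is $\WW(A')=W(k)\oplus\widehat W(\fk m_{A'})$, where $\widehat W$ denotes the Witt vectors whose components tend to zero. It is a henselian local ring. We use Lau's theory \cite{Lau14,Lau19}, valid for all $p$, in contravariant form; see also \cite[\S2]{Yan} and \cite[Thm.~2.12]{KM16}.
\begin{itemize}
\item[(L1)] The category of $p$-divisible groups over $A'$ is anti-equivalent to that of Dieudonn\'e displays $(N,N_1,F,F_1)$ over $\WW(A')$. Here $N\otimes A'=H^1_{\mathrm{dR}}$, and $N_1$ is the preimage of the Hodge filtration. The pair $(N[1/p],F)$ is obtained by evaluating the Dieudonn\'e crystal on $\WW(A')$. For $p=2$ one evaluates on the $v$-stabilized Zink ring, which is the same after inverting $p$.
\item[(L2)] Let $\mathsf E$ be the Eisenstein polynomial of $\pi_L$. The map $\fk S\to\WW(\OO_L)$, $u\mapsto[\pi_L]$, sends $\varphi(\mathsf E)$ to $p$ times a unit. If $\fk M$ is the Breuil--Kisin module of a $p$-divisible group over $\OO_L$, then $N=\varphi^*\fk M\otimes_{\fk S}\WW(\OO_L)$, compatibly with Frobenius and with the identifications with $H^1_{\mathrm{dR}}$.
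\item[(L3)] Suppose that $A'$ is $p$-torsion free, and let $\widetilde N_1$ be the image of $\varphi^*N_1$ in $\varphi^*N$. It is free and contains $p\varphi^*N$. Display structures on $(N,N_1)$ correspond to isomorphisms $\Psi:\widetilde N_1\to N$, and $F$ is linearized by a scalar multiple of $\Psi$; cf.\ \cite[Lem.~3.1.5]{KP18}.
\end{itemize}

\begin{prop}\label{prop-hodge}
The map $q_\HH$ is smooth.
\end{prop}
\begin{proof}
On generic fibers this follows from the Borel embedding. Fix $e\in\EE_\HH(k)$, with $p$-divisible group $\mathscr X_0$. Let $R_e$ and $A$ be the completed local rings of $\EE_\HH$ at $e$ and of $\Mloc$ at $q_\HH(e)$. Put $n=\dim H$ and $d=\dim\check X$.

Let $\spf R^\square$ classify deformations of $\mathscr X_0$ together with a frame $\beta:\Lambda\otimes\OO\cong H^1_{\mathrm{dR}}$ lifting $e$ and a point of $\spf A$ inducing the filtration $\beta^{-1}\mathrm{Fil}^1$. There are maps $A\to R^\square\to R_e$. By (F2) and Serre--Tate theory, $R^\square\to R_e$ is finite, and surjective after inverting $p$.

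For a flat local $A$-algebra $A'$ as above, put $N=\Lambda\otimes\WW(A')$, and let $N_1$ be the preimage of the tautological filtration. Since $\varphi^*N=N$, an isomorphism $\Psi$ as in (L3) is an automorphism of $N[1/p]$. We call $\Psi$ \emph{adapted} if it lies in $H(\WW(A')[1/p])$.

\emph{Step 1: there is an adapted $\Psi_A$ over $A$.} We follow \cite[\S3.2]{KP18}. At a classical point $A\to\OO_L$, let $\fk M_1\subset\Lambda\otimes\fk S$ be the preimage of the filtration. The filtration is split by a cocharacter of $H_L$. So, away from the closed point of $\spec\fk S$, the module $\fk M_1$ comes from a modification of the trivial $\HH^\circ$-torsor along $\mathsf E=0$. The modified torsor is trivial by \cite[Cor.~1.2]{Ans22}. Hence $\fk M_1=\gamma(\Lambda\otimes\fk S)$ with $\gamma\in\HH(\fk S[1/\mathsf E])$. Since $\varphi(\mathsf E)$ maps to $p$ times a unit, $\varphi(\gamma)^{-1}$ is adapted over $\OO_L$.

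Over $A$, choose any isomorphism $\Psi':\widetilde N_1\to N$. Its class in the quasi-affine scheme $\GL(\Lambda)/\HH$ is a $\WW(A)[1/p]$-point. We have just seen that it is integral at each classical point.

An element $f\in\WW(A)[1/p]$ which specializes into every $\WW(\OO_L)$ lies in $\WW(A)$. Indeed, its Witt components lie in $A$ by normality. After subtracting an element of $W(k)$, they tend to zero at each classical point. By Chevalley's lemma, each power of $\fk m_A$ contains a finite intersection of kernels of maps $A\to\OO_L/p^i$ coming from classical points. So the components tend to zero in $A$.

As $\WW(A)$ is local, the class of $\Psi'$ is therefore a $\WW(A)$-point of $\GL(\Lambda)/\HH$. It lifts to some $g\in\GL(N)$, and $\Psi_A=g^{-1}\Psi'$ is adapted.

\emph{Step 2: a family.} Fix a classical point $\xi:R_e\to\OO_L$. Its frame lifts to a section of $\varphi^*\fk P_\xi\times^{\G_1}\HH$, where $\G_1$ is the parahoric model of $G_1$. So by (L2), the framed display at $\xi$ is given by an adapted $\Psi_\xi$. We use its reduction to identify the Dieudonn\'e module of $\mathscr X_0$ with $\Lambda\otimes W(k)$.

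Write $\Psi_\xi=h_\xi\Psi_A$ with $h_\xi\in\HH(\WW(\OO_L))$. Lift $h_\xi$ to $h\in\HH(\WW(A[[t_0]]))$ along the surjection $A[[t_0]]\to\OO_L$, $t_0\mapsto\pi_L$. Let $t_1,\dots,t_n$ be formal coordinates on $\HH$ at the identity, and let $\tilde h$ be the point with coordinates $[t_1],\dots,[t_n]$. The adapted isomorphism $\tilde hh\Psi_A$ defines an $A$-algebra map
$$\psi:R^\square\longrightarrow A[[t_0,\dots,t_n]],$$
and this family passes through $\xi$.

\emph{Step 3: $\psi$ is surjective modulo $t_0$.} It suffices to check this on tangent vectors of the fiber over $A/\fk m_A$. Suppose that the vector $t_i\mapsto c_i\epsilon$, $1\le i\le n$, gives the constant framed deformation. Its display is the constant one with $F$ and $F_1$ multiplied by $1+Y_0$, where $Y_0=\sum[c_i\epsilon]X_i$ for a basis $(X_i)$ of $\lie\HH$.

By assumption there is an isomorphism $1+Y$ from the constant display to this one. The entries of $Y$ lie in the square-zero ideal $\widehat W(k\epsilon)$. They have finitely many nonzero Witt components, and their zeroth components vanish because the frames are preserved. For $z\in N_1$, we have
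$$YF_1(z)=Y_0F_1(z)+F_1(Yz).$$
Suppose that $Y\neq0$, and let $i\geq1$ be the largest index of a nonzero Witt component of $Y$. Since $F_1(\mathsf V(c)z')=cF(z')$ for the Verschiebung $\mathsf V$, the right side has components of index less than $i$ only. As $F_1(N_1)$ generates $N$, this is a contradiction. So $Y=0$ and $Y_0=0$. Since $\HH$ is closed in $\GL(\Lambda)$, all $c_i$ vanish.

\emph{Step 4: $\psi$ kills the kernel of $R^\square\to R_e$.} On the rigid generic fiber of $\spf R^\square$, rigidity of quasi-isogenies gives a horizontal isomorphism $\iota:\Lambda\otimes\OO\cong H^1_{\mathrm{dR}}$. The period map is \'etale \cite[Prop.~5.17]{RZ96}. So $\beta^{-1}\iota$ is a smooth map to $\GL(\Lambda)$ of relative dimension $d$. The preimage $\fk Z$ of $H$ is smooth of pure dimension $n+d$.

We claim that a classical point given by an adapted $\Psi$ lies in $\fk Z$. Write its Frobenius as $\mathsf b\varphi$ with $\mathsf b\in H(\WW(\OO_L)[1/p])$, and let $\mathsf b_0\in H(\bQ)$ be the reduction of $\mathsf b$. Let $w_i$ be the ghost components. By (L1), $\beta^{-1}\iota=w_0(\tilde\iota)$ for a matrix $\tilde\iota$ with
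$$\tilde\iota=\mathsf b\,\varphi(\tilde\iota)\,\mathsf b_0^{-1},\qquad\tilde\iota\equiv1\bmod\widehat W(\fk m_L)[1/p].$$
Put $\mathsf b^{(i)}=\mathsf b\,\varphi(\mathsf b)\cdots\varphi^{i-1}(\mathsf b)$, and similarly for $\mathsf b_0$. Iterating, we get
$$w_0(\tilde\iota)=w_0(\mathsf b^{(i)})(\mathsf b_0^{(i)})^{-1}\cdot\bigl(1+\mathsf b_0^{(i)}\,w_i(\tilde\iota-1)\,(\mathsf b_0^{(i)})^{-1}\bigr).$$
The matrices $\mathsf b_0$ and $p\mathsf b_0^{-1}$ are integral. For $c\in\widehat W(\fk m_L)$, the sums $p^{-i}w_i(c)=\sum_{l\le i}p^{l-i}c_l^{p^{i-l}}$ tend to zero. So the second factor tends to $1$. The first factor lies in the closed subgroup $H(L)$, and the claim follows.

In particular, $\xi\in\fk Z$. The generic fiber of $\spf R_e$ is connected \cite[7.3.5]{dJ95}, and the $H$-structure on it is horizontal. So it lies in $\fk Z$. It is closed of dimension $n+d$, so it is the connected component of $\fk Z$ containing $\xi$. The generic fiber of $\spf A[[t_0,\dots,t_n]]$ is also connected, maps into $\fk Z$, and passes through $\xi$. Hence it maps into that component. This proves Step 4.

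\emph{Conclusion.} The image of $R^\square$ in $R_e$ is a domain of dimension $n+d+1$. By Steps 3 and 4 it surjects onto $A[[t_1,\dots,t_n]]$, so it is isomorphic to this normal ring. As $R_e$ is finite and birational over it, $R_e\cong A[[t_1,\dots,t_n]]$ as $A$-algebras.
\end{proof}

\subsection{Canonical extensions in the abelian-type case}\label{subsec-ab}
\begin{prop}\label{prop-open}
There is a canonical $\G^c$-model $\EE$ on $\ca S_K$, and $\ca E\to\check X$ extends to a smooth $\G^c$-equivariant map $q:\EE\to\Mloc$.
\end{prop}
\begin{proof}
By uniqueness, the statement is \'etale local, so we may work on $S=\ca S(B)$. Let $\ca B$ and $\ca T'$ be the parahoric models of $B^c$ and $T'^c$.

By Proposition \ref{prop-hodge} and (F5), the model for $G_1$ has a reduced and locally Frobenius split special fiber. So its base change to $\OO$ is normal. By (F3), the special fiber of $S$ is locally Frobenius split too.

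The pullback of $\EE_\HH$ is a canonical $\HH$-model on $S$. A canonical $\ca T'$-model is pulled back from the model for $T'$, which is a disjoint union of copies of $\spec\breve\OO$. Applying Proposition \ref{prop-desc} to $\ca B\to\HH\times\ca T'$, we get a canonical $\ca B$-model $\EE_{\ca B}$. Let $q_{\ca B}$ be the composite $\EE_{\ca B}\to\EE_\HH\to\Mloc$.

We show that $q_{\ca B}$ is smooth at $e\in\EE_{\ca B}(k)$. By the Bruhat decomposition, after translating $e$ we may assume that $y=q_{\ca B}(e)$ is fixed by the smooth subgroup $\ca T_k\subset\HH_k$. The big cells of $\ca B$ and $\HH$ have the same root subgroups, so $\lie\HH_k$ is spanned by $\lie\ca T_k$ and the image of $\lie\ca B_k$. On tangent spaces of special fibers, $dq_\HH$ is surjective and kills $\lie\ca T_k$. So $dq_{\ca B}$ is surjective.

The smoothness of $q_\HH$ also shows that the tangent spaces of $S_k$ and $\Mloc_k$ at the images of $e$ have the same dimension. Hence the kernel of $dq_{\ca B}$ has dimension $\dim B^c$, and $q_{\ca B}$ is smooth by Lemma \ref{lem-smooth}.

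Finally, set $\EE=\EE_{\ca B}\times^{\ca B}\G^c$. The induced map $q$ is smooth because its pullback to the smooth cover $\EE_{\ca B}\times\G^c$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem A]
Glue $\EE$ and $\ca E^\can$ along $\sh_K$. The result is a Hecke-equivariant $\G^c$-torsor on $\ca S_K\cup\sh_K^\Sigma$. It has an equivariant Hecke-compatible map to $\Mloc$, by Proposition \ref{prop-open} and \cite[Lem.~4.4.2]{HZ94}. By (F1) and (F5), Theorem \ref{thm-ext} applies. It gives $\EE^\can$, its uniqueness and compatibilities, and part (1). Part (3) is Proposition \ref{prop-boundary}.

For (2), the target of the connection is reflexive. So it suffices to check integrality at the generic points of the special fiber. These lie in the smooth locus of $\ca S_K$. On that locus, the local system attached to $W$ is crystalline at all classical points, and hence crystalline by \cite{GY}. By \cite{GR24}, it comes from an analytic prismatic $F$-crystal. Since reflexive modules over regular rings are free in codimension two, this is a prismatic $F$-crystal in vector bundles on a dense open formal subscheme. There, its crystalline realization is a lattice in the de Rham bundle which is stable under the connection, and whose fibers at classical points are the Breuil--Kisin lattices. By normality, this lattice is the completion of $\EE\times^{\G^c}W$. This proves (2).
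\end{proof}

\subsection{Automorphic sheaves and subcanonical extensions}
Let $\ca F$ be a $\G^c$-equivariant coherent sheaf on $\Mloc$. Then $q^*\ca F$ descends to a coherent sheaf $\underline{\ca F}^\can$ on $\ca S_K^\Sigma$. We call it the \emph{canonical extension}, and we call $\underline{\ca F}^\can(-D)$ the \emph{subcanonical extension}. Both functors are exact because $q$ is flat, and both take vector bundles to vector bundles.

At hyperspecial level, the fiber of $q$ over a section of the flag scheme is the canonical extension of the principal bundle under the corresponding parabolic subgroup. In that case $\ca S_K^\Sigma$ and $\G^c$ are defined before completion. By formal gluing, $\EE^\can$ and $q$ descend to the localized ring of integers of the reflex field, which is the base used in \cite{Wu26}.

\begin{thebibliography}{DHKZ}
\bibitem[AGLR]{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c co, T. Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.
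\bibitem[Ans22]{Ans22} J. Ansch\"utz, \emph{Extending torsors on the punctured $\spec(A_{\inf})$}, J. reine angew. Math. 783 (2022).
\bibitem[BL93]{BL93} S. Bosch, W. L\"utkebohmert, \emph{Formal and rigid geometry II}, Math. Ann. 296 (1993).
\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[Bro13]{Bro13} M. Broshi, \emph{$G$-torsors over a Dedekind scheme}, J. Pure Appl. Algebra 217 (2013).
\bibitem[BT84]{BT84} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).
\bibitem[CL25]{CL25} R. Cass, J. Louren\c co, \emph{Mod $p$ sheaves on Witt flags}, arXiv:2503.01796.
\bibitem[Dan22]{Dan22} P. Daniels, \emph{Canonical integral models for Shimura varieties of toral type}, arXiv:2207.09513.
\bibitem[Del79]{Del79} P. Deligne, \emph{Vari\'et\'es de Shimura}, Proc. Sympos. Pure Math. 33, part 2 (1979).
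\bibitem[DHKZ]{DHKZ} P. Daniels, P. van Hoften, D. Kim, M. Zhang, \emph{On a conjecture of Pappas and Rapoport}, preprint (2024).
\bibitem[dJ95]{dJ95} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).
\bibitem[DLLZ]{DLLZ} H. Diao, K.-W. Lan, R. Liu, X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).
\bibitem[EGA4]{EGA4} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 32 (1967).
\bibitem[GL24]{GL24} I. Gleason, J. Louren\c co, \emph{Tubular neighborhoods of local models}, Duke Math. J. 173 (2024).
\bibitem[GR24]{GR24} H. Guo, E. Reinecke, \emph{A prismatic approach to crystalline local systems}, Invent. Math. 236 (2024).
\bibitem[G\"ut]{Gut} A. G\"uthge, \emph{Perfect-prismatic $F$-crystals and $p$-adic shtukas in families}, arXiv:2307.01108.
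\bibitem[GY]{GY} H. Guo, Z. Yang, \emph{Pointwise criteria of $p$-adic local systems}, preprint (2024).
\bibitem[Har89]{Har89} M. Harris, \emph{Functorial properties of toroidal compactifications of locally symmetric varieties}, Proc. London Math. Soc. 59 (1989).
\bibitem[HZ94]{HZ94} M. Harris, S. Zucker, \emph{Boundary cohomology of Shimura varieties I}, Ann. Sci. \'ENS 27 (1994).
\bibitem[Ill02]{Ill02} L. Illusie, \emph{An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic \'etale cohomology}, Ast\'erisque 279 (2002).
\bibitem[Kis10]{Kis10} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[KM16]{KM16} W. Kim, K. Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016).
\bibitem[KP18]{KP18} M. Kisin, G. Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES 128 (2018).
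\bibitem[KPZ]{KPZ} M. Kisin, G. Pappas, R. Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.
\bibitem[Lan12]{Lan12} K.-W. Lan, \emph{Toroidal compactifications of PEL-type Kuga families}, Algebra Number Theory 6 (2012).
\bibitem[Lan17]{Lan17} K.-W. Lan, \emph{Integral models of toroidal compactifications with projective cone decompositions}, Int. Math. Res. Not. (2017).
\bibitem[Lau14]{Lau14} E. Lau, \emph{Relations between Dieudonn\'e displays and crystalline Dieudonn\'e theory}, Algebra Number Theory 8 (2014).
\bibitem[Lau19]{Lau19} E. Lau, \emph{Displayed equations for Galois representations}, Nagoya Math. J. 235 (2019).
\bibitem[Lov17]{Lov17} T. Lovering, \emph{Integral canonical models for automorphic vector bundles of abelian type}, Algebra Number Theory 11 (2017).
\bibitem[Mad19]{Mad19} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'ENS 52 (2019).
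\bibitem[MW26]{MW26} S. Mao, P. Wu, \emph{Canonical extensions of $p$-adic shtukas on toroidal compactifications of Shimura varieties}, arXiv:2605.30086.
\bibitem[Pin89]{Pin89} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, thesis, Bonn (1989).
\bibitem[PR24]{PR24} G. Pappas, M. Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, Camb. J. Math. 12 (2024).
\bibitem[RZ96]{RZ96} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141 (1996).
\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224 (1971).
\bibitem[Sum75]{Sum75} H. Sumihiro, \emph{Equivariant completion II}, J. Math. Kyoto Univ. 15 (1975).
\bibitem[Wu25]{Wu25} P. Wu, \emph{Arithmetic compactifications of integral models of Shimura varieties of abelian type}, arXiv:2505.09135.
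\bibitem[Wu26]{Wu26} P. Wu, \emph{Principal bundles on toroidal compactifications of integral canonical models of abelian-type Shimura varieties}, arXiv:2601.07720.
\bibitem[WW80]{WW80} W. Waterhouse, B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra 66 (1980).
\bibitem[Yan]{Yan} J. Yang, \emph{2-adic integral models of some Shimura varieties with parahoric level structure}, arXiv:2301.12981.
\end{thebibliography}
\end{document}
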